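\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\CA}{C_{\rm A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\hC}{\hat{\cal C}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cL}{{\cal L}}
\newcommand{\Ib}{I_{\rm b}}
\newcommand{\Nc}{N_{\rm c}}
\newcommand{\Nf}{N_{\rm f}}
\newcommand{\gE}{g_{\rm E}}
\newcommand{\Tint}{T\sum_\omega\int\!\frac{d^3p}{(2\pi)^3}\,}

\title{3-loop divergence of the gauge coupling\\ for general hot gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gauge coupling of dimensionally reduced Yang-Mills theory has an infrared divergence at three loops, which is cancelled by dimension-six operators. We determine this divergence, and the associated logarithm, in closed form for any compact gauge group with arbitrary light scalars, Weyl fermions, Yukawa and quartic couplings. Quarks without Yukawa couplings may have arbitrary masses and chemical potentials. The known coefficient $61\zeta_3/5$ is recovered as a special case. Explicit results are given for massive QCD at finite density, for the three gauge couplings of the Standard Model, and for ${\cal N}=4$ super-Yang-Mills theory.
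\end{abstract}

\section{Introduction}

The static properties of a weakly coupled plasma, be it the quark-gluon plasma or the electroweak plasma of the early universe, receive contributions from hard ($\pi T$), soft ($gT$) and ultrasoft ($g^2T$) momenta. Dimensional reduction \cite{dr,generic} encodes the hard scale in the parameters of a three-dimensional (3d) bosonic theory. These parameters can be computed perturbatively, although the ultrasoft dynamics cannot \cite{linde}. The method has recently delivered the $g^6$ term of the Yang-Mills pressure \cite{pressure}, as well as 3-loop thermal masses in gauge-Higgs models \cite{bcgs} and in the Standard Model \cite{chala}.

For the effective gauge coupling $\gE^2$ of QCD, the 2-loop result is given in \cite{gE2} and the 3-loop integral reduction in \cite{ms}. In pure $SU(\Nc)$ theory, the 3-loop term retains a pole with coefficient $61\zeta_3/5$ after renormalization. Laine, Schicho and Schr\"oder \cite{lss} showed that 2-loop graphs containing the dimension-six operators of Chapman \cite{chapman} cancel it, see also \cite{ys}. Soft modes account for $1097/1098$ of the pole, and ultrasoft modes for the rest.

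Several ingredients of an extension to matter fields have been worked out. The dimension-six operators induced by massless quarks were found in \cite{megias}. Bernardo, Guillermo Reinle and Schicho \cite{bgs} automated the 1-loop matching of such operators for general models, listed them for the Standard Model, and added massless quarks to the soft contribution of \cite{lss}. Chala, Dashko and Guedes \cite{cdg} computed the 2-loop running of an electroweak 3d theory with a set of higher-order operators that includes $|\phi|^2W^2$. To our knowledge, the 3-loop divergence of the gauge coupling has not been given for a general theory, for the Standard Model, or for quarks with masses and chemical potentials.

Here we obtain all of these from one formula, Eq.~\eqref{eq:main}. The physical mechanism is that of \cite{lss}. The general case is tractable because only two operators matter after use of the equations of motion. For the first, the 2-loop divergence reduces to two traces, Eq.~\eqref{eq:soft}. For the second, it follows from the Yang-Mills result by group theory.

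\section{Effective theory setup}

We start from the Euclidean Lagrangian
\begin{align}
\cL={}&\tfrac14F^a_{\mu\nu}F^a_{\mu\nu}+\tfrac12(D_\mu\Phi)^2+\tfrac1{4!}\lambda_{rsuv}\Phi_r\Phi_s\Phi_u\Phi_v
+\psi^\dagger\bar\sigma_\mu D_\mu\psi\nonumber\\
&+\tfrac12\big(y^r_{IJ}\Phi_r\psi_I\psi_J+{\rm h.c.}\big)+\sum_q\bar q\,(\gamma_\mu D_\mu+m_q-\mu_q\gamma_0)\,q\;.
\label{eq:4d}
\end{align}
The gauge group is any compact group, $\Phi$ are real scalars, $\psi$ are Weyl fermions, and the `quarks' $q$ are Dirac fermions in any representation. The ratios $m_q/T$ and $\mu_q/T$ are arbitrary, except that we take the plasma to be neutral under any abelian factors. Other masses and cubic couplings are omitted; if they are of order $gT$ or smaller, they affect our result only at higher orders.

We write $D_\mu=\partial_\mu-iA^a_\mu t^a$ and absorb the gauge couplings into the Hermitian generators, $[t^a,t^b]=if^{abc}t^c$. The adjoint Casimir of the factor containing $t^b$ is $\CA^{(b)}$. For a unit vector $n$ in the Lie algebra, define
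\begin{equation}
Q=n^at^a\;,\quad \cC=\sum_bt^bt^b\;,\quad \hC=\sum_b\CA^{(b)}t^bt^b\;,\quad
\langle O\rangle_R=\tr_R(Q^2O)\;,\quad T_R=\langle1\rangle_R\;.
\end{equation}
Here $R=S,F,q$ labels the representations of $\Phi,\psi,q$. In the final results $n$ lies either in one simple factor, whose adjoint Casimir we call $\CA$, or in the abelian part, where $\CA=0$. For QCD, $\CA=g^2\Nc$ and $T_q=g^2/2$.

The static modes are the spatial gauge field and the real scalars $\phi=(A_0,\Phi)$. Their action is $\frac1T\int d^dx\,\cL_{\rm 3d}$ with $d=3-2\epsilon$ and
\begin{equation}
\cL_{\rm 3d}=\tfrac14F^a_{ij}F^a_{ij}+\tfrac12(D_i\phi)^2+V(\phi)+\delta\cL\;,
\end{equation}
where $\delta\cL$ collects the higher-order operators. As in \cite{gE2,lss}, we read off the gauge coupling from the background field effective action \cite{abbott}. For a constant field $F^a_{ij}=n^aB_{ij}$, with $B^2\equiv B_{ij}B_{ij}$, the hard modes produce $\frac14B^2[\cZ_B+\delta\cZ_B]$, so that $\gE^2=g^2T/[\cZ_B+\delta\cZ_B]$. After 4d renormalization, $\cZ_B$ denotes the finite part and
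\begin{equation}
\delta\cZ_B=\frac{\zeta_3}{(4\pi)^6}\,\frac{\cP}{\epsilon}
\label{eq:Pdef}
\end{equation}
the remaining 3-loop pole. In this notation the result of \cite{lss,ys} is $\cP=\frac{61}5\CA^3$. With several abelian factors, $\cP$ is a quadratic form in $n$ that also describes kinetic mixing.

\section{Determination of the 3-loop divergence}

\subsection{Hard contributions}

With an infrared (IR) regulator, the renormalized 4d effective action is finite. It is the sum of the hard contribution and of loops in the 3d theory \cite{generic,regions}. Hence
\begin{equation}
\delta\cZ_B=-\delta Z_B\;,
\label{eq:fact}
\end{equation}
where $\delta Z_B$ is the ultraviolet (UV) pole multiplying $\frac14B^2$ in the 3d theory.

One-loop integrals have no UV poles in three dimensions, and super-renormalizable interactions do not renormalize the gauge coupling. At total loop order three, $\delta Z_B$ therefore comes from 2-loop 3d graphs with a single 1-loop hard vertex. These graphs carry a factor $T^2$, so a logarithmic divergence requires that vertex to have dimension six. The tree-level 3d action is even under parity and under $A_0\to-A_0$. Thus a single insertion of an operator containing $\epsilon_{ijk}$ does not contribute, nor does one of the $A_0$-odd operators generated at $\mu_q\neq0$. The pole is simple and proportional to that of the sunset integral \cite{lss},
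\begin{equation}
H=T^2\!\int d^dz\,G^3(z)\Big|_{\rm UV}=\frac{T^2}{(4\pi)^2}\,\frac1{4\epsilon}\;,\qquad G(z)\Big|_{d=3}=\frac1{4\pi|z|}\;.
\end{equation}
We may consequently set $d=3$ in all coefficients.

Operators that vanish by the tree-level equations of motion can be removed by field redefinitions \cite{arzt}, which leave the coefficient of $F^2$ unchanged at this order. Equality up to such operators and total derivatives is denoted by $\simeq$. Parity-even operators of dimension six contain 0, 2, 4 or 6 scalars. With four scalars, the only 2-loop graph is a product of 1-loop integrals; with six, at least three loops are needed. Dropping these, we are left with
\begin{equation}
\delta\cL\simeq\tfrac14K^{ab}_{rs}\,\phi_r\phi_sF^a_{ij}F^b_{ij}+\sum_{\rm simple\ factors}w\;i\tr_{\rm adj}F_{ij}F_{jk}F_{ki}\;.
\label{eq:dL}
\end{equation}

The tensor $K$ is symmetric in $ab$ and in $rs$. It is thus fixed by the matrices $K(n)=n^an^bK^{ab}$ for all $n$, and a constant field suffices to find it. In that background $[D_i,D_j]=-iB_{ij}Q$. A field with $D^2\chi=0$ then obeys $D^2D_i\chi=-2iB_{ji}QD_j\chi$, and partial integration gives
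\begin{equation}
|D_iD_j\chi|^2\simeq B^2|Q\chi|^2\;,\qquad
iB_{ij}(D_i\chi)^\dagger O\,D_j\chi\simeq-\tfrac12B^2\chi^\dagger OQ\chi
\label{eq:ibp}
\end{equation}
for any constant $O$ that commutes with $Q$.

\subsection{Dimension-six operators}
\label{se:dim6}

The 1-loop matching is available in automated form \cite{bgs}. Since we need closed expressions in the basis \eqref{eq:dL}, including quark masses, we derive them with the heat kernel method used in \cite{chapman,megias}. In this subsection $n$ is arbitrary.

In background Feynman gauge, a real boson of Matsubara frequency $\omega$ contributes $\frac12{\rm Tr}\ln(\omega^2+m^2-D_i^2+U)$. Fermions take the same form after squaring the Dirac operator, with $\omega\to\omega+i\mu_q$ for quarks. Writing ${\rm Tr}\,e^{-\tau(-D_i^2+U)}=(4\pi\tau)^{-3/2}\int d^3x\sum_k\tau^kb_k$, we have \cite{gilkey}
\begin{equation}
b_3=\tr\Big[-\tfrac16U^3-\tfrac1{12}(D_iU)^2+\tfrac1{12}UF_{ij}^2+\tfrac1{60}(D_iF_{ij})^2+\tfrac i{90}F_{ij}F_{jk}F_{ki}\Big]\;.
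\label{eq:b3}
\end{equation}
Dimension-six terms arise from $b_3$ and from a part $\omega^2b_4'$ of $b_4$. The $\tau$ integral gives
\begin{equation}
\delta\cL=-I\,b_3-3J\,b_4'\;,\qquad
\{I,J\}=\Tint\Big\{\frac1{(P^2+m^2)^3}\,,\,\frac{\omega^2}{(P^2+m^2)^4}\Big\}\;,
\label{eq:IJ}
\end{equation}
where $P^2=\omega^2+p^2$ and massless zero modes are excluded. Partial integration in $p$ shows that $J=\frac12I-I'$, with $I'=-\frac13m^2\,\partial I/\partial m^2$. For bosons, $I=\Ib=2\zeta_3/[(4\pi)^4T^2]$. For the Weyl fermions, $I=\eta_F\Ib$ with $\eta_F=7$. For quarks, $I=\eta_q\Ib$ and $I'=\rho_q\Ib$, where
\begin{equation}
\eta_q=\frac1{2\zeta_3}\sum_{\ell\in\mathbb Z}E_\ell^{-3/2}\;,\qquad
\rho_q=\frac{\hat m_q^2}{4\zeta_3}\sum_{\ell\in\mathbb Z}E_\ell^{-5/2}\;,\qquad
E_\ell=\big(\ell+\tfrac12+i\hat\mu_q\big)^2+\hat m_q^2\;.
\label{eq:eta}
\end{equation}
Here $\hat m_q=m_q/2\pi T$ and $\hat\mu_q=\mu_q/2\pi T$, and principal branches are meant. The mixed $A_0\Phi$ block of $K$ will drop out of the traces in Sec.~\ref{se:soft}, so the two kinds of scalars can be treated in turn.

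\paragraph{Temporal gauge field.}
At $\Phi=0$ we have $U=\Sigma-2\omega A_0+A_0^2$. The spin term $\Sigma$ is $2iF_{\mu\nu}$ for vectors and $\frac i4[\gamma_\mu,\gamma_\nu]F_{\mu\nu}$ for spinors. Including statistical weights, the parity-even spin traces of $1,\Sigma,\Sigma^2,\Sigma^3$ are $\cN$, $0$, $\kappa F_{\mu\nu}^2$ and $-2i\kappa F_{\mu\nu}F_{\nu\rho}F_{\rho\mu}$, with
\begin{equation}
(\cN,\kappa)=(2,4)\,,\quad(1,0)\,,\quad(-2,-1)\,,\quad(-4,-2)
\end{equation}
for a gauge field with its ghosts, a real scalar, a Weyl fermion and a Dirac fermion, respectively. Two colour structures occur for a field in the representation $R$,
\begin{equation}
X_R=\tr_R(A_0^2Q^2)\;,\qquad Y_R=-\tr_R[Q,A_0]^2\;.
\end{equation}

The Bianchi identity and the field equations imply $D_\rho^2F_{\mu\nu}=2i[F_{\mu\rho},F_{\rho\nu}]$, and hence $\tr(D_\rho F_{\mu\nu})^2\simeq4i\tr F_{\mu\nu}F_{\nu\rho}F_{\rho\mu}$. The pure spin terms in \eqref{eq:b3} therefore reduce to $\frac1{12}\tr(D_0\Sigma)^2$, which is $\frac\kappa{12}B^2Y_R$ at order $A_0^2$. Adding the terms linear in $A_0^2$,
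\begin{equation}
b_3\simeq\frac{i\cN}{90}\tr_RF_{ij}F_{jk}F_{ki}+B^2\Big[-\Big(\frac\kappa2-\frac\cN{12}\Big)X_R+\frac\kappa{12}Y_R\Big]\;.
\end{equation}

The coefficient $b_4'$ is of second order in $W=-2\omega A_0$. It is contained in
\begin{equation}
\frac{\tau^2}2\int_0^1d\xi\;{\rm Tr}\big[We^{\tau_1(D^2-\Sigma)}We^{\tau_2(D^2-\Sigma)}\big]\;,\qquad\tau_1=\xi\tau\;,\quad\tau_2=(1-\xi)\tau\;.
\end{equation}
Take a matrix element of $W$ between eigenvalues $e_1$ and $e_2$ of $Q$, and put $e=e_1-e_2$ and $h^2=B^2/2$. Up to a phase, the kernel of $e^{\tau D^2}$ for charge $e$ is \cite{schwinger}
\begin{equation}
\frac1{(4\pi\tau)^{3/2}}\,\frac{eh\tau}{\sinh eh\tau}\,\exp\Big(-\frac{z_\parallel^2}{4\tau}-\frac{eh\,z_\perp^2}{4\tanh eh\tau}\Big)\;.
\end{equation}
The product of the two kernels is again a Gaussian, with the phase appropriate to charge $e$. It equals $(4\pi\tau)^{-3/2}{\cal R}$ times the kernel of $\exp(\sigma D_\parallel^2+\sigma'D_\perp^2)$, where $\sigma=\tau_1\tau_2/\tau$ and $e\coth eh\sigma'=\sum_ke_k\coth e_kh\tau_k$. To order $h^2$,
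\begin{equation}
\frac{\sigma'}\sigma=1+\frac{h^2\sigma}3\big(e^2\sigma-e_1^2\tau_1-e_2^2\tau_2\big)\;,\qquad
{\cal R}=\frac{\sigma'}\sigma\Big[1+\frac{h^2}6\big(e^2\sigma^2-e_1^2\tau_1^2-e_2^2\tau_2^2\big)\Big]\;.
\end{equation}
The exponential acts trivially on $W$, because $D^2W\simeq0$ and $\sigma'-\sigma$ only affects operators of dimension eight. The spin trace supplies $\cN+\frac12\kappa B^2(e_1\tau_1+e_2\tau_2)^2$. The integrals over $\xi$ are
\begin{equation}
\int d\xi\,{\cal R}=1-h^2\tau^2\Big(\frac{e_1^2+e_2^2}{12}-\frac{e^2}{60}\Big)\;,\qquad
\int d\xi\,(e_1\tau_1+e_2\tau_2)^2=\tau^2\Big(\frac{e_1^2+e_2^2}2-\frac{e^2}6\Big)\;.
\end{equation}
On summing over matrix elements, $\frac12(e_1^2+e_2^2)$ turns into $X_R$ and $e^2$ into $Y_R$, so that
\begin{equation}
b_4'\simeq2B^2\Big[\Big(\frac\kappa2-\frac\cN{12}\Big)X_R-\Big(\frac\kappa{12}-\frac\cN{120}\Big)Y_R\Big]\;.
\end{equation}
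Inserting both coefficients into \eqref{eq:IJ} and summing over species, we find
\begin{align}
\frac{A_0^TK(n)A_0}{\Ib}={}&-\tfrac{44}3X_{\rm adj}+\tfrac{37}{15}Y_{\rm adj}+\tfrac23X_S-\tfrac1{10}Y_S+\eta_F\big(\tfrac83X_F-\tfrac7{15}Y_F\big)\nonumber\\
&+\sum_q\Big[\tfrac{16}3(\eta_q-3\rho_q)X_q-\big(\tfrac{14}{15}\eta_q-\tfrac{16}5\rho_q\big)Y_q\Big]\;,
\label{eq:KA}\\
w\,\CA={}&-\frac{\Ib}{90}\Big[2\CA+T_S-2\eta_FT_F-4\sum_q\eta_qT_q\Big]\;.
\label{eq:w}
\end{align}

\paragraph{Matter scalars.}
Now let $A_0=0$, and define the real vectors $k^a=-it^a\Phi$. For fluctuations $a_\mu$ and $\varphi$ we fix the gauge with $\frac12(D_\mu a^a_\mu+k^a\cdot\varphi)^2$. Besides $\Sigma$, the matrix $U$ then contains
\begin{itemize}
\item $k^a\cdot k^b$ for vectors and ghosts,
\item $\frac12\lambda_{rsuv}\Phi_u\Phi_v+k^a_rk^a_s$ for scalars,
\item the mixing term $W=-2D_ik^a_r$ between $a^a_i$ and $\varphi_r$.
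\end{itemize}
No factor of $\omega$ appears, so only $b_3$ is needed. We abbreviate
\begin{equation}
\Pi=(Q^2_{\rm adj})_{ab}\,t^at^b\;,\qquad Q'=\sum_a\CA^{(a)}n^at^a\;,\qquad\Lambda_{rs}=\lambda_{rsuv}(Q^2)_{uv}\;.
\end{equation}
The commutation relations give $(Q_{\rm adj})_{ab}t^at^b=\frac12Q'$ and $t^aQt^a=Q\cC-\frac12Q'$. Expanding $\Pi=-[Q,t^a][Q,t^a]$ then yields $t^aQ^2t^a=\Pi+Q^2\cC-QQ'$.

The mixing term enters through $\tr\Sigma W^2=8iB_{ij}(Q_{\rm adj})_{ab}D_ik^a\cdot D_jk^b$ and $\tr(D_jW)^2=8(D_jD_ik^a)^2$. By \eqref{eq:ibp}, these reduce to $-2B^2\Phi^TQQ'\Phi$ and $8B^2\Phi^TQ^2\cC\Phi$. Collecting the vector and ghost masses, the scalar masses and the two mixing contributions, in this order,
\begin{equation}
b_3\simeq B^2\,\Phi^T\Big[-\tfrac{11}6\Pi+\tfrac1{12}\big(\tfrac12\Lambda+t^aQ^2t^a\big)+QQ'-\tfrac23Q^2\cC\Big]\Phi\;.
\end{equation}

For the Weyl fermions we use four-component Majorana notation, with statistical weight $-\frac12$. Let $M=y^r\Phi_r$ and ${\cal M}=MP_L+M^\dagger P_R$. Then $U=\Sigma+{\cal M}^\dagger{\cal M}+W$ with $W=-\gamma_iD_i{\cal M}$. In an eigenbasis of $Q$, the element $M_{IJ}$ carries charge $-(e_I+e_J)$. The Dirac traces give $\tr\Sigma W^2=-4iB_{ij}\tr(QD_iM^\dagger D_jM)$ and $\tr(D_jW)^2=4\tr|D_jD_iM|^2$. With \eqref{eq:ibp}, the mass term and these two terms contribute
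\begin{equation}
b_3\simeq-\tfrac12B^2\sum_{IJ}|M_{IJ}|^2\Big[-\tfrac13(e_I^2+e_J^2)+\tfrac12(e_I+e_J)^2-\tfrac13(e_I+e_J)^2\Big]\;.
\end{equation}
The bracket equals $-\frac16(e_I-e_J)^2$. Altogether,
\begin{equation}
\frac{\Phi^TK(n)\Phi}{\Ib}=\Phi^T\Big[7\Pi+\tfrac73Q^2\cC-\tfrac{11}3QQ'-\tfrac16\Lambda\Big]\Phi-\frac{\eta_F}3\sum_{IJ}|M_{IJ}|^2(e_I-e_J)^2\;.
\label{eq:KPhi}
\end{equation}

\subsection{Soft contributions}
\label{se:soft}

We turn to the 2-loop graphs that contain scalar lines, beginning with an arbitrary tensor $K$. Only the short-distance behaviour of the background propagators is needed, as in \cite{jo}. Since products of 1-loop integrals have no pole, two classes of graphs remain.

In the first class, both field strengths at the vertex are background fields, which gives $\frac14B^2K(n)_{rs}\langle\phi_r\phi_s\rangle$. Up to tadpoles, the scalar self-energy in Feynman gauge is $-2\cC\,Tp^2\int_k[k^2(k-p)^2]^{-1}$. The pole of $\langle\phi_r\phi_s\rangle$ is therefore $2\cC_{rs}H$.

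In the second class, the vertex $n^aK^{ab}_{rs}B_{ij}\phi_r\phi_s(D_ia_j)^b$ is joined to $ia^c_k\phi^Tt^cD_k\phi$ by three propagators. With the factors of $T$ extracted, this contributes
\begin{equation}
-2iT^2\,n^aK^{ab}_{rs}B_{ij}\,t^c_{uv}\int d^dz\,\langle(D_ia_j)^b(0)\,a^c_k(z)\rangle\,\langle\phi_r(0)\phi_u(z)\rangle\,\langle\phi_s(0)(D_k\phi)_v(z)\rangle
\label{eq:sunset}
\end{equation}
to the Lagrangian. We need the integrand to first order in $B$. In the radial gauge $A^a_i=-\frac12n^aB_{ij}z_j$, the two scalar lines are
\begin{equation}
\delta_{ru}\,G(z)\qquad{\rm and}\qquad\big(\partial_k+\tfrac i2B_{kl}z_lQ\big)_{vs}\,G(z)\;.
\end{equation}
If both are taken at zeroth order, the colour factor is $K^{ab}_{rs}t^c_{rs}=0$, because $t^c$ is antisymmetric. The background must therefore sit on the second scalar line, and the gluon line can be replaced by its free value $\delta^{bc}\delta_{jk}z_iG/z^2$. The angular average of $z_iB_{ik}B_{kl}z_l/z^2$ is $-\frac13B^2$, so \eqref{eq:sunset} has the pole $-\frac13B^2H\tr_\phi(n^aK^{ab}t^bQ)$. The sum of both classes is
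\begin{equation}
\delta Z_B\big|_K=H\Big(2\,\cT_1-\frac43\,\cT_2\Big)\;,\qquad
\cT_1=\tr_\phi\big[K(n)\,\cC\big]\;,\quad\cT_2=\tr_\phi\big[n^aK^{ab}t^bQ\big]\;.
\label{eq:soft}
\end{equation}

Note that $b$ runs over all factors of the gauge group. We obtain $K^{ab}$ by polarizing \eqref{eq:KA} and \eqref{eq:KPhi} in $n$; for example, $QQ'$ becomes $\frac14(\CA^{(a)}+\CA^{(b)})\{t^a,t^b\}$. The traces are
\begin{equation}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
\text{structure}&\cT_1&\cT_2\\\hline
X_R&\langle\hC\rangle_R&\frac18\CA^2T_R\\
Y_R&\CA^2T_R&\frac34\CA^2T_R\\
\Pi&\CA\langle\cC\rangle_S&\frac18\CA^2T_S\\
Q^2\cC&\langle\cC^2\rangle_S&\langle\cC^2-\frac14\CA\cC\rangle_S\\
QQ'&\CA\langle\cC\rangle_S&\langle\frac12\CA\cC+\frac12\hC-\frac14\CA^2\rangle_S\\
\Lambda&\lambda_1&\lambda_2
\end{array}
\label{eq:table}
\end{equation}
with the quartic invariants
\begin{equation}
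\lambda_1=\lambda_{rsuv}(Q^2)_{rs}\,\cC_{uv}\;,\qquad\lambda_2=\lambda_{rsuv}(Qt^b)_{rs}(Qt^b)_{uv}\;.
\end{equation}
The entries for $Q^2\cC$, $QQ'$ and $Y_R=T_RA_0^TQ_{\rm adj}^2A_0$ follow from $t^bQt^b=(\cC-\frac12\CA)Q$. For $X_R$ and $\Pi$, the second trace is $\frac14n^af^{bde}f^{ace}\tr(\{t^c,t^d\}\{Q,t^b\})$. The two orderings in which $t^b$ and $t^d$ are cyclic neighbours give $\frac14\CA^2T_R$ each, by $if^{abc}t^at^b=-\frac12\CA t^c$. In the other two, moving $t^b$ next to $t^d$ produces a commutator term $-\frac14\CA^2T_R$, so they vanish.

For the Yukawa structure, let $t_S,t_1,t_2$ act on the three indices of $y^r_{IJ}$, and define $\langle O\rangle_y=\sum y^{r*}_{IJ}(Oy)^r_{IJ}$. Gauge invariance means that $(t_S+t_1+t_2)y=0$. The last sum in \eqref{eq:KPhi} is the square of $n^a\Delta^a$, with $\Delta=t_1-t_2$. Acting on $y$, within each factor of the group, $\Delta\cdot t_S=\cC_2-\cC_1$ and $[\Delta^a,\Delta^b]t_S^at_S^b=\frac12\CA\cC_S$. Averaging $n$ over its simple factor, or computing directly for abelian $n$, we get
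\begin{equation}
\cT_1=\big\langle(2Q_1^2+2Q_2^2-Q_S^2)\,\cC_S\big\rangle_y\;,\qquad
\cT_2=\big\langle(Q_1^2-Q_2^2)(\cC_1-\cC_2)-\tfrac14\CA Q_S^2\big\rangle_y\;.
\label{eq:yuk}
\end{equation}

It remains to include the $F^3$ vertex with a scalar loop, for which we use a result of \cite{lss}. In pure $SU(\Nc)$ theory, consider the operators
\begin{equation}
2\Ib\tr_{\rm adj}\big[ic_3F_{\mu\nu}F_{\nu\rho}F_{\rho\mu}+ic_4F_{0\mu}F_{\mu\nu}F_{\nu0}+c_6A_0^2F_{\mu\nu}^2\big]\;.
\end{equation}
According to Eq.~(3.11) of that paper at $d=3$, their soft pole is
\begin{equation}
\delta Z_B=\Ib\CA^3H\Big[2c_3+2c_4+\tfrac{44}3c_6\Big]\;.
\label{eq:lss}
\end{equation}
Eq.~\eqref{eq:ibp} gives $i\tr_R F_{0i}F_{ij}F_{j0}\simeq\frac14B^2Y_R$. These operators thus correspond to $w=2\Ib c_3$ and $A_0^TK(n)A_0=\Ib[8c_6X_{\rm adj}+2(c_4+3c_3)Y_{\rm adj}]$. From \eqref{eq:soft} and \eqref{eq:table}, $K$ contributes $\Ib\CA^3H[6c_3+2c_4+\frac{44}3c_6]$. The $c_4$ and $c_6$ terms agree with \eqref{eq:lss}, which tests both coefficients in \eqref{eq:soft}. The difference in the $c_3$ term, $-2w\CA^3H$, is the effect of the spatial $F^3$ operator with one adjoint scalar.

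In those graphs the $F^3$ vertex has two quantum legs, and hence at least one background leg. The scalar loop then carries at most three generators. For a real representation such traces are proportional to $T_R\delta^{ab}$ or $T_Rf^{abc}$. Summing over $A_0$ and $\Phi$, we conclude that
\begin{equation}
\delta Z_B\big|_{w,\,\rm soft}=-2w\,\CA^2(\CA+T_S)\,H\;.
\label{eq:wsoft}
\end{equation}

\subsection{Ultrasoft contributions}

The last graphs contain only gluons and ghosts. They depend on the matter content through $w$ alone, and their colour factor involves no invariant other than $\CA$. The pole was computed in \cite{lss}, see also Sec.~3.4 of \cite{ys}; in our normalization it reads
\begin{equation}
\delta Z_B\big|_{w,\,\rm ultrasoft}=w\,\CA^3H\;.
\label{eq:wus}
\end{equation}

We can now add up all contributions. Since $\Ib H=\zeta_3/[2(4\pi)^6\epsilon]$, Eqs.~\eqref{eq:Pdef} and \eqref{eq:fact} give
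\begin{equation}
\cP=-\frac1{2\Ib}\Big[2\,\cT_1-\tfrac43\cT_2-w\,\CA^2(\CA+2T_S)\Big]\;.
\end{equation}
Inserting the matching coefficients \eqref{eq:KA}, \eqref{eq:w} and \eqref{eq:KPhi}, and the traces \eqref{eq:table} and \eqref{eq:yuk}, we arrive at our main result,
\begin{equation}
\boxed{\begin{aligned}
\cP={}&\frac{61}5\CA^3+\Big\langle\frac{229}{180}\CA^2-\frac{89}{18}\CA\cC-\frac{17}9\hC-\frac79\cC^2\Big\rangle_S-\frac{\CA T_S^2}{90}+\frac{\lambda_1}6-\frac{\lambda_2}9\\
&+\eta_F\Big\langle\frac7{15}\CA^2+\frac{\CA T_S}{45}-\frac83\hC\Big\rangle_F\\
&+\eta_F\Big\langle\frac23(Q_1^2+Q_2^2)\cC_S-\frac13Q_S^2\cC_S-\frac29(Q_1^2-Q_2^2)(\cC_1-\cC_2)+\frac{\CA Q_S^2}{18}\Big\rangle_y\\
&+\sum_q\Big\langle\frac2{15}(7\eta_q-22\rho_q)\CA^2+\frac2{45}\eta_q\CA T_S-\frac{16}3(\eta_q-3\rho_q)\hC\Big\rangle_q
\end{aligned}}
\label{eq:main}
\end{equation}
with $\eta_F=7$, and with $\eta_q$ and $\rho_q$ from \eqref{eq:eta}. The part cancelled by ultrasoft modes is
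\begin{equation}
\cP_{\rm us}=\frac{\CA^2}{180}\Big[2\CA+T_S-2\eta_FT_F-4\sum_q\eta_qT_q\Big]\;.
\label{eq:us}
\end{equation}

The pole also fixes a logarithm. Each 3d loop supplies a factor $\bar\mu_3^{2\epsilon}$, where $\bar\mu_3$ is the renormalization scale of the 3d theory. At fixed dimension-six coefficients, the renormalized 3d coupling therefore runs as
\begin{equation}
\bar\mu_3\frac{d}{d\bar\mu_3}\,\frac{g^2T}{\gE^2}=\frac{4\zeta_3}{(4\pi)^6}\,\cP\;.
\label{eq:rg}
\end{equation}
In \cite{lss,ys} the pole \eqref{eq:Pdef} is instead subtracted at the 4d scale $\bar\mu$. All three loops then count, and $g^2\,d(\cZ_B/g^2)/d\ln\bar\mu=6\zeta_3\cP/(4\pi)^6$.

\section{Checks and applications}

\subsection{Yang-Mills theory and QCD}

Without matter fields, $K$ contributes $\frac{1099}{90}\CA^3$ to $\cP$ and $w$ contributes $-\frac1{90}\CA^3$. Only the second number relies on 2-loop results quoted from \cite{lss}. The sum, $\frac{61}5\CA^3$, equals the pole found in the direct 3-loop calculation, and \eqref{eq:us} gives the known fraction $1/1098$.

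For $SU(\Nc)$ with fundamental quarks of any mass and chemical potential,
\begin{equation}
\frac{\cP}{g^6}=\frac{61}5\Nc^3+\sum_q\Big[\frac{\Nc^2}{15}(7\eta_q-22\rho_q)-\frac43(\Nc^2-1)(\eta_q-3\rho_q)\Big]\;.
\label{eq:qcd}
\end{equation}
For massless quarks, $\rho_q=0$ and $\eta_q={\rm Re}\,\zeta(3,\frac12+i\hat\mu_q)/\zeta_3$, in terms of the Hurwitz zeta function. At zero density this gives $\cP/g^6=\frac{61}5\Nc^3+\Nf(\frac{28}3-\frac{91}{15}\Nc^2)$. This is the case whose soft contribution is treated in \cite{bgs}; we have not compared coefficients with that paper.

A heavy quark provides a check of the mass dependence. For $m_q\gg T$ at fixed $\mu_q/T$, the sums \eqref{eq:eta} become integrals, and $\eta_q=3\rho_q=1/(\zeta_3\hat m_q^2)$. The $X_q$ term in \eqref{eq:KA} then disappears and $\frac2{15}\eta_qY_q$ remains. Together with \eqref{eq:w}, this is precisely the Lorentz-invariant operator $\frac2{45}\eta_q\Ib\,i\tr_qF_{\mu\nu}F_{\nu\rho}F_{\rho\mu}$, as decoupling requires. The quark's contribution to \eqref{eq:qcd} falls off as $-\Nc^2/(45\zeta_3\hat m_q^2)$.

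\subsection{Supersymmetric theories}

For $\eta_F=1$, the coefficients of Sec.~\ref{se:dim6} are those of a circle compactification with periodic fermions, which preserves supersymmetry. This tests the scalar and Yukawa sectors.

With ${\cal N}=2$ supersymmetry, hypermultiplet scalars cannot enter the gauge kinetic term. In a hypermultiplet background, the two adjoint scalars and the three moment maps give $\frac12\Lambda=2\Pi+3t^aQ^2t^a$. The gaugino couplings give
\begin{equation}
\sum_{IJ}|M_{IJ}|^2(e_I-e_J)^2=\Phi^T\big[8\Pi+8t^aQ^2t^a-4Q^2\cC\big]\Phi\;.
\end{equation}
In \eqref{eq:KPhi}, the coefficients of $\Pi$, $Q^2\cC$ and $QQ'$ become $7-\frac53-\frac{16}3$, $\frac73-1-\frac43$ and $-\frac{11}3+1+\frac83$. All three vanish, for any representation.

In ${\cal N}=4$ super-Yang-Mills theory all fields are adjoint, with $T_S=6\CA$ and $T_F=4\CA$. Further, $\Lambda=10\Pi$, so that $\lambda_1=60\CA^3$ and $\lambda_2=\frac{15}2\CA^3$, while $\langle Q_S^2\rangle_y=\langle Q_1^2\rangle_y=\langle Q_2^2\rangle_y=24\CA^2$. Eq.~\eqref{eq:main} yields
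\begin{equation}
\cP=\frac{256}{15}(\eta_F-1)\,\CA^3\;.
\end{equation}
This vanishes for $\eta_F=1$, as it must, since maximal supersymmetry forbids the operators \eqref{eq:dL}. At finite temperature, $\cP=\frac{512}5(g^2\Nc)^3$. The 3d coupling thus runs according to \eqref{eq:rg} even though the 4d theory is conformal.

\subsection{Standard Model}

We take three generations, the potential $\lambda(\phi^\dagger\phi)^2$ for the Higgs doublet, and the top Yukawa coupling $y_t$. The other Yukawa couplings are neglected here, but are covered by \eqref{eq:main}. The Higgs doublet has $\cC=\frac14(3g^2+g'^2)$ and $\hC=\frac32g^4$, and $\langle1\rangle_y=12y_t^2$. The remaining invariants are
\begin{equation}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c}
&\CA&T_S&T_F&\langle\hC\rangle_F&\lambda_2\\\hline
SU(3)&3g_s^2&0&6g_s^2&g_s^2(24g_s^4+\frac92g^4)&0\\
SU(2)&2g^2&g^2&6g^2&g^2(18g_s^4+9g^4)&\lambda g^2(3g^2+g'^2)\\
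U(1)&0&g'^2&10g'^2&g'^2(22g_s^4+3g^4)&3\lambda g'^2(g^2+g'^2)
\end{array}
\end{equation}
together with $\lambda_1=3\lambda T_S(3g^2+g'^2)$. The three poles are
\begin{align}
\frac{\cP_3}{g_s^2}={}&\frac{289}5g_s^4-84g^4+\frac{14}3y_t^2(3g^2+g'^2)\;,\\
\frac{\cP_2}{g^2}={}&-336g_s^4+\frac{1019}{240}g^4-\frac{199}{72}g^2g'^2-\frac7{144}g'^4\nonumber\\
&+\frac7{18}\lambda(3g^2+g'^2)+y_t^2\Big(\frac{49}{12}g^2+\frac{133}{36}g'^2\Big)\;,\\
\frac{\cP_1}{g'^2}={}&-\frac{1232}3g_s^4-\frac{2845}{48}g^4-\frac7{24}g^2g'^2-\frac7{144}g'^4\nonumber\\
&+\frac16\lambda(7g^2+g'^2)+y_t^2\Big(\frac{245}{12}g^2+\frac{175}{108}g'^2\Big)\;.
\end{align}
In both electroweak poles the largest coefficient multiplies the strong coupling. It originates from quark loops that couple the electroweak field strength to the colour-electric scalar $A_0$.

\section{Conclusions}

Eq.~\eqref{eq:main} gives the 3-loop IR divergence of the effective gauge coupling for every theory of the form \eqref{eq:4d}, and Eq.~\eqref{eq:rg} gives the corresponding running. Two features of the Yang-Mills case can be seen in a wider context. First, the ultrasoft share \eqref{eq:us} involves only the $F^3$ operator, to which the spin couplings do not contribute on shell. They do contribute to $\phi^2F^2$, which is why the soft share is so much larger in pure Yang-Mills theory. Second, the divergence is not specific to non-abelian couplings: it is present for hypercharge as well.

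We have obtained the hard pole from factorization, without evaluating 3-loop sum-integrals. The finite part of the 3-loop coupling is not determined by this argument and remains to be computed. For theories with matter fields, Eq.~\eqref{eq:main} supplies the counterterm that such a computation needs, and a separate test of each of its group structures.

\end{document}
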